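\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\sect}[1]{\bigskip\par{\bf #1}\par\nopagebreak\medskip}
\newcommand{\pt}[1]{\smallskip\par{\bf #1}\ }

\begin{document}
\begin{center}
{\bf Adelic Cosmological Constant and Interacting Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The real and $p$-adic statistical sums of a free field multiply to one, so its adelic cosmological constant vanishes. We find all polynomial potentials of $N$ scalar fields for which this remains true with an arbitrary lattice cut-off and background. They are singled out by a finite test of linear algebra, and for them the cancellation is exact at all rational couplings. For every other potential, on a large lattice with generic background and source, the adelic vacuum energy is not even a bounded function of the Planck constant on any interval. Strings in plane waves are also considered.
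\end{abstract}

\sect{1. Introduction}

A mechanism which cancels the vacuum energy \cite{Weinberg} is useful only if it survives interactions. Supersymmetry does. The adelic mechanism of N.~Makhaldiani (2003) \cite{M}, in which $p$-adic fields play the role of superpartners, was given for free fields.

The related exact results known to us are also for quadratic actions: adelic path integrals \cite{DDN,Dragovich}, product formulas for Green functions \cite{HSYZ}, and the one-loop determinant of the $p$-adic string \cite{HJ}. Recent models beyond free fields address other questions. The gauged sigma models of \cite{HY} have moments of $L$-functions as statistical sums, and for the gauge theories of \cite{GK} the adelic product is proposed as an object for study.

In this paper we extend the adelic cancellation to a class of interacting scalar theories, in any dimension, and prove that the class cannot be enlarged (Theorem 1). On the way we obtain an obstruction which applies to every polynomial action (Theorem 2).

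\sect{2. Cosmological constant and the adelic product}

\pt{2.1} Let $v$ run over $\infty,2,3,5,\dots$, with $\Q_\infty=\mathbb R$. In \cite{M} a mode with momentum $u\in\Q^*$ has the kinetic term $|u|_v^\alpha$, $\alpha>0$. For $n$ real modes,
\begin{equation}\label{free}
Z_v=c\int d^n\Phi\, e^{-\frac12\sum_i|u_i|_v^\alpha\Phi_i^2}=\prod_i|u_i|_v^{-\alpha/2},
\qquad Z=\prod_vZ_v=1,
\end{equation}
so the cosmological constant $\lambda\sim\ln Z$ is zero.

\pt{2.2} If the field stays real-valued at all places, no stable interaction is possible. Indeed, add to the action in (\ref{free}) a nonconstant polynomial $P(\Phi)$, bounded below and the same for all $v$. Choose $c$ so that $Z_v=1$ when all $|u_i|_v=1$. Suppose that $Z=1$ for the momenta $ru_i$, for every rational $r>0$.

Put $g(r)=\ln(Z_\infty(r)/Z_\infty(1))$. Since $Z_p(r)$ depends only on $|r|_p$, we have $g(rr')=g(r)+g(r')$ whenever $r,r'$ contain no common prime. Such pairs are dense and $g$ is continuous, so $Z_\infty$ is a constant times a power of $r$. But by dominated convergence
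\[
r^{\alpha n/2}Z_\infty(r)=c\int d^n\Phi\,
e^{-\frac12\sum_i|u_i|^\alpha\Phi_i^2-P(r^{-\alpha/2}\Phi)}
\]
tends to a positive number as $r\to\infty$ and to zero as $r\to0$. No power does this.

\pt{2.3} We therefore let the field at the place $v$ take values in $\Q_v$, as in adelic quantum mechanics \cite{DDN}. Let $\chi_\infty(t)=e^{-2\pi it}$ and $\chi_p(t)=e^{2\pi i\{t\}_p}$, so that $\prod_v\chi_v(t)=1$ for $t\in\Q$. We use the self-dual Haar measures. For a polynomial action $S$ in $n$ variables with rational coefficients, a source $J$ and $\tau=1/\hbar$, put
\begin{equation}\label{Zv}
Z_v(J,\tau)=|\tau|_v^{n/2}\int_{\Q_v^n}\chi_v\big(\tau(S(\phi)-J\cdot\phi)\big)\,d\phi,
\qquad Z=\prod_vZ_v .
\end{equation}
The integral has the following meaning. Let $\mu_v$ be the image of $d\phi$ under $\phi\mapsto(\phi,S(\phi))$. We say that $Z_v$ exists if the distribution $\hat\mu_v$ is a smooth (for $v=p$, locally constant) function near $(-\tau J,\tau)$, and the integral is its value there. This value is the limit of the integrals with the cut-off $e^{-\epsilon(|\phi|^2+S^2)}$ for $v=\infty$, and $\max(|\phi|_p,|S|_p)\le R$ for $v=p$.

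A.~Weil (1964) \cite{Weil} proved that for an invertible symmetric matrix $M$, in the sense of distributions,
\begin{equation}\label{Weil}
\int\chi_v(\tfrac12y\cdot My+\xi\cdot y)\,dy=
\gamma_v(M)\,|\det M|_v^{-1/2}\,\chi_v(-\tfrac12\xi\cdot M^{-1}\xi).
\end{equation}
Here $\gamma_v$ is a locally constant phase. For rational $M$ almost all $\gamma_v(M)$ equal 1, and $\prod_v\gamma_v(M)=1$. For $M={\rm diag}(u_i)$ the modulus of (\ref{Weil}) is the $Z_v$ of (\ref{free}) with $\alpha=1$, and other values of $\alpha$ give powers of it. So (\ref{free}) is contained in the free case of (\ref{Zv}).

\pt{2.4} Now we switch on the interaction. The field takes values in an $N$-dimensional space $V$ with a nondegenerate symmetric form $\eta$ and a polynomial potential $W$, all defined over $\Q$. Space-time is cut off to a finite graph, which we call the lattice, and
\begin{equation}\label{S}
S=\frac12\sum_{x,x'}D_{xx'}\,\eta(\phi_x,\phi_{x'})+\sum_xw_xW(\phi_x).
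\end{equation}
The {\it background} $(D,w)$ consists of volume elements $w_x$ and a symmetric kinetic matrix $D$, with $D_{xx'}=0$ unless $x,x'$ are equal or adjacent. Cubic lattices give local theories. The complete graph allows nonlocal kernels, such as that of the fractional derivative in \cite{M}.

Let $F=\eta^{-1}\nabla W:V\to V$ be the force. Call a subspace $B\subset V$ {\it invariant} if $F'(\phi)B\subset B$ for all $\phi\in V$. By differentiation, $F''(\phi)(V,B)\subset B$ as well. For invariant $B$ let $B^{(1)}\subset B$ be the smallest invariant subspace containing the vectors
\[
F''(\phi)(h,h'),\qquad \phi\in V,\quad h,h'\in B,
\]
and put $B^{(0)}=B$, $B^{(i+1)}=(B^{(i)})^{(1)}$. We call $W$ {\it solvable} if $V^{(N)}=0$. This is decided by linear algebra on the coefficients of $W$, with the same result over $\Q$ and over $\C$. The free theories are those with $V^{(1)}=0$. Nilpotency conditions of a similar kind describe triangular polynomial automorphisms \cite{EH,Umirbaev}.

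We say that $\ln|Z|$ is {\it bounded} on a real interval if, for all rational $\tau\ne0$ in it, the product $\prod_v|Z_v|$, taken in increasing order of $p$, converges to a number between two fixed positive constants. A solution of $\nabla S=J$ is {\it nondegenerate} if $\det S''\ne0$ there.

\pt{Theorem 1.} {\it
(i) Let $W$ be solvable. Take any lattice, any rational background, any $\tau\in\Q^*$, and any rational $J$ for which $\nabla S=J$ has a nondegenerate complex solution. Then all $Z_v$ exist, all but finitely many equal 1, and
\[
Z=\prod_vZ_v=1,\qquad \lambda\sim\ln Z=0 .
\]

(ii) Let $W$ be not solvable, and let the lattice contain as a subgraph a square grid with $3N^6$ sites on a side. Take any rational background outside a certain hypersurface, and any rational $J$ outside a hypersurface depending on the background. Then all $Z_v$ exist, and there is no interval of $\tau$ on which $\ln|Z|$ is bounded.}

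\smallskip
Part (i) includes $J=0$ whenever the theory has a nondegenerate vacuum. It holds at every cut-off, so $\ln Z$ per unit volume is zero along any sequence of such lattice theories. Part (ii) covers large cubic lattices in every dimension $\ge2$, and large complete graphs. Since a hypersurface contains no open set, the failure occurs arbitrarily close to any given background.

For an arbitrary polynomial $S$, let $k(S)$ be the number of complex solutions of $\nabla S=J$ for generic $J$.

\pt{Theorem 2.} {\it Let $S$ be a polynomial over $\Q$ with $k(S)\ne1$. For every rational $J$ outside a certain hypersurface all $Z_v$ exist, and there is no interval of $\tau$ on which $\ln|Z|$ is bounded.}

\smallskip
The closest earlier statement is due to P.~Etingof, D.~Kazhdan and A.~Polishchuk \cite[Theorem 2.1]{EKP}; see also \cite{KO}. They derive $k(S)=1$ from the assumption that the Hessian is not identically zero and the real or complex Fourier transform is an elementary function. In Theorem 2 nothing is assumed about the form of any $Z_v$.

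\sect{3. Adelic mechanism for solvable potentials}

\pt{3.1} Let us begin with a toy model: $N=3$, $\eta(\phi,\phi)=2ab+y^2$, $W=\frac12a^2y^2+a^4$. The field $b$ is a Lagrange multiplier, as in \cite{MSR}, and fixes $a=D^{-1}J_b$. The integral over $y$ is then Gaussian, so
\[
|Z_v|=|\det D|_v^{-1}\,|\det(D+wa^2)|_v^{-1/2}.
\]
The local vacuum energies depend on the interaction, but they add up to zero. We show that every solvable theory behaves in this way.

\pt{3.2} Let $W$ be solvable. The operators $F'(\phi)$ are self-adjoint for $\eta$, so the orthogonal complement of an invariant subspace is invariant. Choose over $\Q$ a maximal invariant subspace $I$ on which $\eta$ vanishes. Then $\eta$, $F'$ and $F''$ descend to $Y=I^\perp/I$.

By maximality, $\eta$ vanishes on no nonzero invariant subspace of $Y$. Let $Y_i\subset Y$ be the image of $(I^\perp)^{(i)}$. The subspace $Y_1\cap Y_1^\perp$ is invariant and null, hence zero, and $Y=Y_1\oplus Y_1^\perp$. Also
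\[
F''(\phi)(Y,Y_1^\perp)\subset Y_1\cap Y_1^\perp=0 .
\]
So all values of $F''$ on $Y$ are already taken on $Y_1$, and $Y_1=Y_2=\dots=Y_N$. The last space is zero because $(I^\perp)^{(N)}\subset V^{(N)}=0$. Therefore $W$ is at most quadratic along $I^\perp$.

Choose a rational Witt decomposition $V=A\oplus Y\oplus I$, with $I^\perp=Y\oplus I$ and
\[
\phi=a+y+b,\qquad \eta(\phi,\phi)=2\eta(a,b)+\eta(y,y).
\]
As $I^\perp$ is invariant, the $A$-component of $F(\phi)$ is a function $G(a)$ of $a$ alone. This component gives the derivatives of $W$ along $I$. Hence
\begin{equation}\label{normal}
W=\eta(b,G(a))+W_0(a,y),\qquad \deg_yW_0\le2 .
\end{equation}
The images $A_i$ of $V^{(i)}$ in $A\simeq V/I^\perp$ satisfy $G'A_i\subset A_i$ and $G''(A_i,A_i)\subset A_{i+1}$. Split $a=(a_0,a_1,\dots)$, with $a_i$ in a complement of $A_{i+1}$ in $A_i$. The two inclusions then say that
\begin{equation}\label{tri}
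G_i\ \mbox{depends only on}\ a_0,\dots,a_i,\qquad \deg_{a_i}G_i\le1 .
\end{equation}

\pt{3.3} The matrix $D$ acts only on the site index. So, collecting the variables of all sites and using for $b$ the coordinates dual to those of $a$, we bring (\ref{S}) to the form
\begin{gather}
S=b\cdot\Psi(a)+\tfrac12\,y\cdot M(a)y+c(a)\cdot y+e(a),\label{cascade}\\
\Psi_i(a)=P_i(a_0,\dots,a_{i-1})\,a_i+Q_i(a_0,\dots,a_{i-1}),\notag
\end{gather}
with polynomial coefficients and square matrices $P_i$. The Hessian is block anti-triangular, and
\[
\det S''=\pm(\det\Psi')^2\det M,\qquad \det\Psi'=\prod_i\det P_i .
\]
Let $O$ be the set of $a$ where $\det\Psi'\det M\ne0$. If $J_b\in\Psi(O)$, the equations $\nabla S=J$ are invertible linear systems for $a_0,a_1,\dots,y,b$ in turn. So a nondegenerate solution $\phi_*=(a_*,y_*,b_*)$ is the only solution, and it is rational for rational $J$. For the same reason, over each $\Q_v$ the map $\Psi$ is a diffeomorphism of $O$ onto an open set, and $\Psi^{-1}(\Psi(O))=O$.

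Pair (\ref{Zv}) with a test function of $J$ which has compact support in the region $J_b\in\Psi(O)$. The integral over $J$ gives a Schwartz function of $\phi$, so the remaining integrations can be made in any order. By Fourier inversion, the integral over $b$ gives $|\tau|_v^{-\dim b}$ and sets $J_b=\Psi(a)$. This confines $a$ to a compact subset of $O$. The integral over $y$ is given by (\ref{Weil}) with the matrix $\tau M(a)$. Finally we pass from $a$ to $J_b=\Psi(a)$, with the Jacobian $|\det\Psi'|_v^{-1}$. Since $n=2\dim b+\dim y$, the powers of $|\tau|_v$ cancel, and
\begin{equation}\label{exact}
Z_v(J,\tau)=\gamma_v(\tau M(a_*))\;|\det S''(\phi_*)|_v^{-1/2}\;
\chi_v\big(\tau(S(\phi_*)-J\cdot\phi_*)\big).
\end{equation}
The test function may also depend on $\tau\ne0$, and the right side is smooth in $(J,\tau)$. Hence $Z_v$ exists. Both sides of (\ref{exact}) change in the same way under a linear change of variables, so the formula holds in the original coordinates too.

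\pt{3.4} For rational $J$ and $\tau$, the arguments of all three factors in (\ref{exact}) are rational. Each factor is then 1 for almost all $v$, and its product over $v$ is 1. This proves Theorem 1(i), and the same statement for every action of the form (\ref{cascade}).

\sect{4. $p$-adic stationary phase and obstruction to the cancellation}

In this section $S$ is any polynomial over $\Q$, $k=k(S)$ and $f=S-J\cdot\phi$. We impose three conditions on $J$, each valid outside a hypersurface.

\pt{4.1} We use the following theorem of A.~Aizenbud and V.~Drinfeld \cite[Sect.~1.3]{AD}. Take a proper map from a smooth variety to a vector space $U$, and a regular top form $\omega$ on the variety, all over $\Q$. Then there is an isotropic subvariety of $T^*U^*$, stable under dilations of $U^*$, which for every $v$ contains the wave front set of the Fourier transform of the image of $|\omega|_v$.

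Apply this to $\phi\mapsto(\phi,S(\phi))$ and $\omega=d\phi$. The subvariety has dimension at most $\dim U^*$, so its fibres are finite over a dense Zariski open cone. A wave front set is conic in the fibres, so all $\hat\mu_v$ are smooth on this cone. The first condition is that $(-J,1)$ lies in it. Then every $Z_v(\tau)=Z_v(J,\tau)$ exists and is continuous on $\Q_v^*$, and $Z_p$ is locally constant.

The second condition is that $f$ has exactly $k$ complex critical points, all nondegenerate.

\pt{4.2} Large fields are controlled by resolution of singularities, a method which goes back to J.~Igusa \cite{Igusa} and is also that of \cite{AD}. By Hironaka's theorem, the affine space of fields has a smooth projective compactification $X$ over $\Q$ with two properties. The boundary $E=\bigcup E_i$ is a divisor with simple normal crossings, and $\phi\mapsto(1:\phi:S(\phi))$ extends to a morphism $\pi:X\to\mathbb P^{n+1}$. The graph of $S$ is closed in the affine space, so the hyperplane $X_0=0$ pulls back to $\sum\nu_iE_i$ with all $\nu_i\ge1$.

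We have $f=\pi^*(H_J/X_0)$, where $H_J=X_{n+1}-\sum_iJ_iX_i$. The forms $X_1,\dots,X_{n+1}$ have no common zero on $E$. By Bertini's theorem, for generic $J$ the divisor $\pi^*H_J=0$ is transversal to all $E_i$ and to all their intersections. This is the third condition.

Fix a rational $J$ satisfying the three conditions, and an even $\kappa>0$ divisible by all $\nu_i$. There is a finite set of primes $T$, containing the divisors of $\kappa$, such that all the above data and properties have good reduction at $p\notin T$. In particular, at these primes $f$ has integral coefficients and its critical scheme is finite and \'etale over $\Z_p$. We enlarge $T$ so that the nonzero differences of critical values are units outside $T$.

\pt{Lemma.} {\it Let $p\notin T$.

(a) If $|\tau|_p\le1$ and $u\in\Z_p^*$, then $Z_p(u^\kappa\tau)=Z_p(\tau)$.

(b) If $|\tau|_p=1$, then $Z_p(\tau)=Z_p(1)$.

(c) If $|\tau|_p=p^\kappa$, then $Z_p(\tau)=\sum\chi_p(\tau f(\phi_*))$, where the sum is over the critical points $\phi_*\in\Q_p^n$.}

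\smallskip
{\it Proof.} Divide $X(\Q_p)=X(\Z_p)$ into residue discs. The discs which do not reduce to $E$ make up $\Z_p^n$. Each of the others has coordinates $z\in(p\Z_p)^n$ in which $E$ is $z_1\cdots z_r=0$ and the measure is $\prod_{i\le r}|z_i|_p^{\beta_i}dz$, with integers $\beta_i$. The cut-off is $|z^{-\nu}|_p\le R$, where $z^\nu=\prod_{i\le r}z_i^{\nu_i}$. By transversality the coordinates can be chosen so that
\begin{equation}\label{types}
f=\varepsilon\,z^{-\nu}\qquad\mbox{or}\qquad f=z_n\,z^{-\nu},\quad r<n,
\end{equation}
with $\varepsilon$ a unit of $\Z_p[[z]]$. Since $p\nmid\nu_1$, we can replace $z_1$ by $z_1(\varepsilon/\varepsilon(0))^{-1/\nu_1}$. This keeps the measure and all $|z_i|_p$, and makes $\varepsilon$ constant.

For $|\tau|_p\le1$ the integral over $\Z_p^n$ is 1. On a boundary disc the substitution $z_1\to u^{\kappa/\nu_1}z_1$ absorbs the factor $u^\kappa$. This gives (a).

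Next, the part of a boundary disc where $|\tau z^{-\nu}|_p\ge p^2$ contributes zero. In the second case of (\ref{types}), integrate over $z_n$. In the first case, integrate $z_1$ over a coset of $1+p\Z_p$, and use that $t\mapsto t^{-\nu_1}$ is a measure-preserving bijection of $1+p\Z_p$. In both cases we obtain the integral of a nontrivial character of $p\Z_p$.

For $|\tau|_p=1$ this leaves only the discs with $r=\nu_1=1$, where $z_1\to\tau z_1$ removes $\tau$. This gives (b).

For $|\tau|_p=p^\kappa$ it leaves only $\Z_p^n$. On a class $\phi_0+p^{\kappa/2}\Z_p^n$ the function $f$ is affine modulo $p^\kappa$. The integral over the class vanishes unless $\nabla f(\phi_0)\equiv0$ mod $p^{\kappa/2}$. By Hensel's lemma such classes correspond one to one to the critical points $\phi_*$, and each gives $p^{-n\kappa/2}\chi_p(\tau f(\phi_*))$. This gives (c). $\Box$

\pt{4.3} Now we prove Theorem 2. Suppose that $\ln|Z|$ is bounded on an open interval $\Delta$. The rational points of $\Delta$ are dense in $\Q_p$, so the locally constant functions $Z_p$ have no zeros on $\Q_p^*$. For $k=0$ this contradicts (c). Let $k\ge2$.

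Convergence of the product at one rational point of $\Delta$, together with (b), gives
\begin{equation}\label{tail}
|Z_p(1)|\to1,\qquad p\to\infty .
\end{equation}
We shrink $\Delta$ around this point so that $|Z_\infty|$ lies between positive constants on it.

Infinitely many primes $q\notin T$ split completely in the field generated by the critical points. For such $q$ the sum in (c) has $k$ terms, with critical values $f_1,\dots,f_k\in\Z_q$. The primitive roots of unity of order $q^\kappa$ add up to zero, because $\kappa\ge2$. So the mean of $|Z_q|^2$ over the sphere $|\tau|_q=q^\kappa$ is the number of pairs $(i,j)$ with $f_i=f_j$, which is at least 2. Hence this sphere contains a class $\tau_q+\Z_q$ on which
\begin{equation}\label{big}
|Z_q|\ge\sqrt2 .
\end{equation}

Take $g$ such primes, all with $|Z_q(1)|\le2^{1/4}$. Let $d$ be their product and $l$ the least prime greater than $d$. By the prime number theorem, $l/d\to1$ as $g\to\infty$. Let $P$ be the product of the primes in $T$. Fix $s\ge1$, independently of $g$, so that the middle third of $\Delta$ is longer than $2P/2^s$. We compare
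\[
\tau=\frac{t}{2^sd^\kappa}\qquad\mbox{and}\qquad\tau'=\frac{t}{2^sl^\kappa},\qquad t\in\Z .
\]
The conditions $t\equiv1$ mod $P$, and $\tau\in\tau_q+\Z_q$ for all $q\mid d$, determine $t$ modulo $Pd^\kappa$. The corresponding $\tau$ form a progression with step $P/2^s$. Two consecutive terms lie in the middle third of $\Delta$, and for large $g$ one of them has $l\nmid t$. We take this one. For large $g$ we also have $\tau'\in\Delta$. The ratio $|Z_v(\tau)/Z_v(\tau')|$ is:

$\bullet$ bounded below independently of $g$ for $v=\infty$, by the choice of $\Delta$;

$\bullet$ bounded below independently of $g$ for $v=p\in T$, since $\tau,\tau'$ lie in the compact set $2^{-s}\Z_p^*$;

$\bullet$ at least $2^{1/4}$ for $v=q\mid d$, by (\ref{big}) and (b);

$\bullet$ at least $1/(2k)$ for $v=l$ and large $g$, by (b), (c) and (\ref{tail});

$\bullet$ equal to 1 for all other $v$, by (a).

So $|Z(\tau)/Z(\tau')|\ge{\rm const}\cdot2^{g/4}\to\infty$. This contradiction proves Theorem 2.

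\sect{5. Classical solutions for nonsolvable potentials}

To prove Theorem 1(ii), it remains to show that $k(S)\ge2$ in a generic background. We work over $\C$.

The inequality $k(S)\ge2$ holds if and only if $\nabla S=J$ has two distinct nondegenerate solutions for some $J$. The backgrounds with this property form a constructible set, by Chevalley's theorem. This set is open in the usual topology, by the implicit function theorem. So, {\it if one member of an affine space of backgrounds has $k\ge2$, then all members outside a hypersurface have $k\ge2$.} It is therefore enough to construct one complex background. We first allow a nonsymmetric and nonlocal kinetic matrix, and then restore symmetry and locality.

\pt{5.1} Let $W$ be not solvable. Then $B=V^{(N)}$ has dimension $r\ge1$, and $B^{(1)}=B$. Hence $B$ has a basis $e_1,\dots,e_r$ in which each vector has one of the forms
\begin{equation}\label{basis}
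e_i=F''(\phi)(h,h'),\quad h,h'\in B,\qquad\mbox{or}\qquad e_i=F'(\phi)e_j,\quad j<i,
\end{equation}
with $\phi,h,h',j$ depending on $i$. For $\phi\in V$ and $h\in B$, the difference $F(\phi+h)-F(\phi)$ lies in $B$. So we can define a linear map $\ell_{\phi,h}:{\rm Hom}(B,V)\to V$ by
\begin{equation}\label{ell}
\ell_{\phi,h}(K)=F'(\phi)Kh-K\big(F(\phi+h)-F(\phi)\big).
\end{equation}
Let $\mathcal L$ be the span of these maps. Its dimension is at most $rN^2\le N^3$. Expanding (\ref{ell}) in powers of $h$ and polarizing, we see that $\mathcal L$ contains the maps
\[
K\mapsto KF'(\phi)h-F'(\phi)Kh,\qquad K\mapsto KF''(\phi)(h,h').
\]
Thus it contains $\ell_i(K)=Ke_i$ in the first case of (\ref{basis}), and $\ell_i(K)=Ke_i-F'(\phi)Ke_j$ in the second. If all $\ell_i(K)$ vanish, then $Ke_1,Ke_2,\dots$ vanish in turn. So $(\ell_1,\dots,\ell_r)$ is an isomorphism of ${\rm Hom}(B,V)$ onto $V^r$.

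\pt{5.2} Take $m=N^3$ sites. For $\phi\in V^m$, $h\in B^m$ and an $r\times m$ matrix $q$, let $\delta(\phi,h,q)$ be the determinant, in fixed bases, of the map
\[
K\mapsto\Big(\sum_xq_{ix}\,\ell_{\phi_x,h_x}(K)\Big)_{i=1,\dots,r}.
\]
Some $m$ of the maps (\ref{ell}) span $\mathcal L$, so by 5.1 the polynomial $\delta$ is not zero. We can therefore fix a point at which
\[
\delta(\phi,h,q)\ne0,\qquad \delta(\phi+h,-h,q)\ne0,
\]
and the vectors $h_x$ span $B$. At this point $q$ has rank $r$.

The $r$ components of $h_x$, as functions of $x$, span an $r$-dimensional subspace $H\subset\C^m$. They are independent, so there is an $m\times m$ matrix $C_0$ with
\[
(C_0h)_x=F(\phi_x)-F(\phi_x+h_x).
\]
Let $C_1$ be a matrix with kernel $H$ and image $\ker q$, and put $C=C_0+\sigma C_1$. For every $\sigma$, the map
\begin{equation}\label{C}
\phi\mapsto C\phi+F(\phi)
\end{equation}
takes the same value at the two distinct points $\phi$ and $\phi+h$.

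Consider its Jacobian at $\phi$. The space $H\otimes V$ consists of the configurations $(Kh_x)$ with $K\in{\rm Hom}(B,V)$, and
\[
\big((C+F'(\phi))Kh\big)_x=\ell_{\phi_x,h_x}(K).
\]
The term $\sigma C_1$ maps a complement of $H\otimes V$ isomorphically onto $\ker q\otimes V$. So the coefficient of $\sigma^{(m-r)N}$ in the Jacobian determinant is a nonzero multiple of $\delta(\phi,h,q)$. In the same way, at $\phi+h$ it is a nonzero multiple of $\delta(\phi+h,-h,q)$. We fix $\sigma$ so that both Jacobians are invertible.

\pt{5.3} Symmetry is restored by the Schwinger--Keldysh doubling \cite{Keldysh}. Take $2m$ sites with fields $\phi_x\pm\psi_x/2$ and weights $w=\pm1$, and put
\begin{align*}
S&=\sum_{x,x'}C_{xx'}\,\eta(\psi_x,\phi_{x'})+
\sum_x\big(W(\phi_x+\psi_x/2)-W(\phi_x-\psi_x/2)\big)\\
&=\sum_x\eta\big(\psi_x,(C\phi)_x+F(\phi_x)\big)+O(\psi^3).
\end{align*}
This action has the form (\ref{S}) with a symmetric $D$. At $\psi=0$ its gradient is given by (\ref{C}), and its Hessian determinant is a nonzero multiple of the square of the Jacobian determinant of (\ref{C}). So $k\ge2$. It follows that, with these weights, $k\ge2$ for a generic symmetric $2m\times2m$ matrix $D$.

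\pt{5.4} To restore locality, we obtain a generic $D$ as the response matrix of a grid, as is done for resistor networks \cite{CM}. Take a grid with $2m$ rows and $L=m(2m+1)\le3N^6$ columns. Put the horizontal couplings equal to 1. Within the $j$-th column the kinetic matrix is an arbitrary symmetric tridiagonal matrix $D_j$. In the last column take the weights of 5.3, and elsewhere put $w=0$ and $J=0$. Eliminating the columns one by one gives the recursion
\[
R_1=D_1,\qquad R_{j+1}=D_{j+1}-R_j^{-1}.
\]
If $R_1,\dots,R_{L-1}$ are invertible, the nondegenerate solutions on the grid correspond one to one to those of the theory on the last column with kinetic matrix $R_L$. We claim that the matrices $R_L$ are Zariski dense in the $L$-dimensional space of symmetric $2m\times2m$ matrices.

Let $\mathcal R_j$ be the Zariski closure of the set of all $R_j$. It is irreducible and invariant under addition of symmetric tridiagonal matrices. In particular its generic element is invertible. Let $\mathcal R_j^-$ be the closure of its image under $R\mapsto-R^{-1}$. Then $\mathcal R_j^-\subset\mathcal R_{j+1}$, so $\dim\mathcal R_{j+1}\ge\dim\mathcal R_j$.

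Suppose that the dimensions are equal. Then $\mathcal R_j^-=\mathcal R_{j+1}$ is invariant under addition of multiples of the unit matrix. This means that the vector field $R\mapsto R^2$ is tangent to $\mathcal R_j$. Its double commutator with constant fields $A_1,A_2$ is the constant field $A_1A_2+A_2A_1$. So the constant fields tangent to $\mathcal R_j$ form a linear space closed under anticommutators, which contains all symmetric tridiagonal matrices. Let $s_{ab}$ have 1 in the positions $(a,b)$ and $(b,a)$, and 0 elsewhere. Since
\[
s_{ab}\,s_{b,b+1}+s_{b,b+1}\,s_{ab}=s_{a,b+1},\qquad a<b,
\]
this space contains all symmetric matrices, and $\mathcal R_j$ is the whole space. Thus $\dim\mathcal R_j$ grows strictly until it is full, which proves the claim.

\pt{5.5} By 5.3 and 5.4, some background on the grid has $k\ge2$. On a lattice containing the grid, put $D_{xx'}=0$ on the other links, and $D_{xx}=1$, $w_x=0$ on the other sites. Then $k\ge2$ in this background, and hence in all backgrounds outside a hypersurface. Together with Theorem 2, this proves Theorem 1(ii).

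\sect{6. Some observations on signature, plane waves and strings}

\pt{6.1} Every potential of the form (\ref{normal}), (\ref{tri}) has $k\le1$ in all backgrounds by 3.3, and so is solvable by Section 5. Thus (\ref{normal}), (\ref{tri}) is the complete list of potentials with adelic cancellation.

\pt{6.2} If $\eta$ is positive definite, then $I=0$ and the list contains only quadratic potentials. So an interacting theory (\ref{S}) with adelic cancellation needs a kinetic term of indefinite signature.

For one field the genericity of the background is not needed. If $\deg W\ge3$ and all $w_x\ne0$, the field equations have no solutions at infinity, and B\'ezout's theorem gives $k=(\deg W-1)^n$. Theorem 2 then applies to $\phi^4$ theory on every lattice and with every rational $D$.

\pt{6.3} Indefinite signature is natural for a string, where $\eta$ is the metric of the target space. In Lorentzian signature $\dim I\le1$, so the nonquadratic solvable potentials are
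\[
W=(c_0+c_1a)\,b+\tfrac12\,y\cdot M(a)y+c(a)\cdot y+e(a),
\]
with light-cone coordinates $a,b$ and arbitrary polynomials $M,c,e$.

The result of 3.4 allows derivative couplings as well. For a string in the plane wave $2\,da\,db+dy^2+(y\cdot M(a)y)\,da^2$, with a polynomial profile $M$ over $\Q$, take the world-sheet action
\[
S=\sum_{\langle xx'\rangle}g_{xx'}\Big(2(a_x-a_{x'})(b_x-b_{x'})+(y_x-y_{x'})^2
+\big(y_x\cdot M(a_x)y_x\big)(a_x-a_{x'})^2\Big),
\]
with rational couplings $g_{xx'}$ and rational boundary values. It has the form (\ref{cascade}), so $Z=1$ for rational $\tau$ and $J$ whenever the classical solution is nondegenerate. At the real place, the reduction of this model to a Gaussian one by integration over $b$ is well known \cite{AK}.

\sect{7. Conclusions and perspectives}

The adelic cancellation of \cite{M} extends to interacting scalar fields exactly when the potential is solvable. In that case it holds nonperturbatively and at every cut-off. Otherwise the field equations in a generic background have several solutions, and their interference at the primes destroys the cancellation.

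All statements concern rational parameters and a finite cut-off. We have not constructed continuum limits of the separate factors $Z_v$. Two further questions remain open here. One is whether solvability is necessary already on a one-dimensional nearest-neighbour chain when $N>1$. The other is whether $k(S)=1$ is sufficient for $Z=1$ for an arbitrary polynomial action.

\end{document}
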